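\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A Short Proof of Wasserstein Decay for the Subcritical Keller-Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Calvez and Carrillo on the subcritical Keller-Segel system with logarithmic attraction, on the line and for radial densities in the plane. The theorem states that, in self-similar variables, the Wasserstein distance to equilibrium decays at rate one, whatever the strength of the attraction. On the line we test the stationary equation against a single function. In the plane the attraction cancels when two densities are compared at equal enclosed mass, and one integration by parts concludes. The argument covers all weak solutions with finite dissipation, which need not be smooth, positive or centered.
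\end{abstract}

\section{Introduction}

We are concerned with the speed at which a cloud of Brownian particles, attracting one another through the potential $2\chi\log|x|$, becomes self-similar. Its probability density $u$ obeys
\begin{equation}\label{eq:KS}
\partial_t u=\nabla\cdot\left[\frac1N\nabla u+2\chi\,u\,\nabla\log|\cdot|*u\right],\qquad t>0\,,\quad x\in\RR^N\,.
\end{equation}
For $N=2$ this is the classical Keller-Segel system, and for $N=1$ it is the modified system of \cite{CPS,BCC}. Throughout, densities have mass one and finite second moment, and \emph{they are radially symmetric when $N=2$}. The value of $\chi>0$ decides the fate of solutions (see \cite{BDP,BKLN,CPS} and the recent account \cite{BC} of the radial case):
\begin{itemize}
\item {\bf Subcritical case.} If $\chi<1$, solutions are global and spread in a self-similar way.
\item {\bf Critical and supercritical cases.} If $\chi\geq1$, mass concentrates, and it does so in finite time when $\chi>1$.
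\end{itemize}

From now on $0<\chi<1$. The rescaled density $\rho(t,x)=e^{Nt}u\big((e^{2t}-1)/2,e^tx\big)$ solves
\begin{equation}\label{eq:resc}
\partial_t\rho+\nabla\cdot(\rho v)=0\,,
\end{equation}
where the velocity $v$ is given by
\begin{equation}\label{eq:v}
\rho v=-\frac1N\nabla\rho-2\chi\,\rho\,\nabla\log|\cdot|*\rho-x\rho\,.
\end{equation}
This is a gradient flow for the Wasserstein distance $W_2$, and $\int|v|^2\,d\rho$ is the dissipation of its free energy. The self-similar profile becomes an equilibrium $\nu$, with $v=0$.

The following is the main result of Calvez and Carrillo \cite[Theorem 1.2]{CC}. Solutions are understood in the weak sense of Definition \ref{def:sol}.

\begin{theorem}[Decay towards equilibrium]\label{thm:main}
Let $N\in\{1,2\}$ and $0<\chi<1$, and let $\rho$ be a solution of \eqref{eq:resc}--\eqref{eq:v}, radial if $N=2$. Then $t\mapsto W_2(\rho(t),\nu)^2$ is locally absolutely continuous on $(0,\infty)$, and
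\begin{equation}\label{eq:main}
\frac{d}{dt}W_2(\rho(t),\nu)^2\leq-2\,W_2(\rho(t),\nu)^2
\end{equation}
wherever the derivative exists. In particular $W_2(\rho(t),\nu)\leq e^{-t}\,W_2(\rho(0),\nu)$. Moreover $\nu$ is the only equilibrium (the only radial one if $N=2$).
\end{theorem}

The free energy is not displacement convex, so the general theory of \cite{AGS} does not give \eqref{eq:main}. The proof in \cite{CC} rests on an integral representation of $\nu$ in each dimension (Lemmas 2.3 and 2.5 there) and on a refinement of Jensen's inequality with three parameters (Lemma 2.2). These are combined with second moment identities, with a doubling of variables based on the zero center of mass, and in the plane with an estimate on the Monge-Amp\`ere determinant. A discrete counterpart on the line, also proved by a concavity argument, appeared earlier in \cite{BCC}. The method was extended to power-law kernels in \cite{CCH}. Without radial symmetry, spectral methods give the rate $e^{-t}$ in the plane in other norms \cite{CD,EM}, but under stronger localization and with a prefactor, so they do not yield \eqref{eq:main}.

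Our purpose is to give a proof that needs none of these tools. As in \cite{CC}, everything reduces to an inequality at fixed time, of the kind studied for linear Fokker-Planck equations by Bolley, Gentil and Guillin \cite{BGG}. We prove it in Section 2.

\begin{theorem}[Transport inequality]\label{thm:static}
Let $N$ and $\chi$ be as above. Let $\rho$ be a density with velocity $v\in L^2(\rho)$, and let $T$ be the optimal map from $\rho$ to $\nu$. Then
\begin{equation}\label{eq:static}
\int_{\RR^N}(T(x)-x)\cdot v(x)\,d\rho(x)\geq W_2(\rho,\nu)^2\,.
\end{equation}
\end{theorem}

The idea is to make one term of the equations for $\rho$ and $\nu$ cancel exactly. On the line we cancel the diffusion. We test the equation for $\rho$ against $T-x$, and the equation for $\nu$ against a function having the same slope at corresponding points. In the plane we cancel the attraction, by subtracting the two equations at radii that enclose the same mass. In both cases what remains has a sign because the function $s\mapsto s-1$ is nondecreasing. Truncating this function costs nothing and makes every integral finite, so the a priori smoothness and positivity of $\rho$ used in \cite{CC} are not needed.

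The ingredients have classical origins. Our estimate of the attraction on the line is Chebyshev's integral inequality \cite{HLP}. It takes the place of Jensen's inequality for $1/z$ in \cite{CC}, and the symmetrized weak formulation to which we apply it is the one from which \cite{CC} derives the representation of $\nu$. The use of the enclosed mass in the plane goes back to \cite{JL} (see also \cite{BKLN,KY}), and our integration by parts is in the spirit of Picone's identity in Sturm comparison theory.

Finally, in Section 3 we deduce Theorem \ref{thm:main} and check that its constant is optimal. The two other results of \cite{CC}, on the logarithmic HLS inequality and on Fourier distances, are neither used nor reproved here.

\section{Proof of the transport inequality}

\subsection{Preliminaries on solutions and optimal maps}

We identify a density with the measure it defines. We write $M_\rho(x)$ for the mass of $(-\infty,x)$ if $N=1$, and $M_\rho(r)$ for the mass of the disk of radius $r$ if $N=2$.

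A density $\rho$ \emph{has velocity} $v\in L^2(\rho)$ if \eqref{eq:v} holds in the sense of distributions. For $N=1$ this means, as usual, that
\begin{equation}\label{eq:weak1}
\int\varphi\,(v+x)\,d\rho=\B_\rho[\varphi]:=\int\varphi'\,d\rho-\chi\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,d\rho(x)\,d\rho(y)
\end{equation}
for all $\varphi\in C_c^\infty(\RR)$. By mollification, cutoff and dominated convergence, \eqref{eq:weak1} then holds for every Lipschitz function $\varphi$. For $N=2$ we identify radial vector fields with their radial components. The field $\nabla\log|\cdot|*\rho$ is $M_\rho(r)/r$ by Newton's theorem, so \eqref{eq:v} gives
\begin{equation}\label{eq:weak2}
(r^2\rho)'=2r\rho\,\big(1-2\chi M_\rho-r^2-rv\big)\qquad\text{in }\mathcal D'(0,\infty)\,.
\end{equation}

\begin{definition}[Solutions and equilibria]\label{def:sol}
A solution is a $W_2$-continuous curve $(\rho(t))_{t\geq0}$ which solves \eqref{eq:resc} in the sense of distributions, where $\rho(t)$ is a density with velocity $v(t)$ for a.e.\ $t>0$, and $t\mapsto\int|v(t)|^2\,d\rho(t)$ is locally integrable on $(0,\infty)$. An equilibrium is a density with velocity zero.
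\end{definition}

This class contains the regular solutions with finite dissipation considered in \cite{CC}. In the plane it contains the free energy solutions of \cite{BDP,EM} with radial data, which stay radial by uniqueness \cite{EM}.

We take three standard facts from the literature. Their counterparts are also taken as known in \cite{CC}.

\medskip\noindent{\bf (a) Existence of the profile.} \emph{For $0<\chi<1$ there is a continuous, positive equilibrium $\nu$.} For $N=2$ see \cite{BDP,BKLN}. For $N=1$ one can take the Askey-Wimp-Kerov law with parameter $-\chi$ \cite{AW,Ke,BBLS}. It has a smooth positive density and variance $1-\chi$, and its Cauchy transform solves $G'=1-zG-\chi G^2$. This is \eqref{eq:weak1} with $v=0$ and $\varphi(x)=1/(z-x)$, and general $\varphi$ follow by approximation with Poisson integrals.

\medskip\noindent{\bf (b) The optimal map} \cite[Chapter 2]{Vi}. \emph{The optimal map from a density $\rho$ to $\nu$ is $T=M_\nu^{-1}\circ M_\rho$, acting on the radius if $N=2$.} It is defined on the open interval $J=\{0<M_\rho<1\}$, which carries all the mass of $\rho$. Since $\nu$ is continuous and positive, $T$ is nondecreasing and locally absolutely continuous, and it maps $J$ onto $\RR$ if $N=1$ and onto $(0,\infty)$ if $N=2$. Note that $T\in L^2(\rho)$.

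\medskip\noindent{\bf (c) The derivative of the distance} \cite[Theorems 8.3.1 and 8.4.7, Remark 8.4.8]{AGS}. \emph{Let a $W_2$-continuous curve solve the continuity equation \eqref{eq:resc} for some field $v$ with $\|v(t)\|_{L^2(\rho(t))}$ locally integrable, and let $\rho(t)$ be a density for a.e.\ $t$. Then $W_2(\rho(t),\nu)^2$ is locally absolutely continuous and, with $T_t$ the optimal map from $\rho(t)$ to $\nu$,}
\begin{equation}\label{eq:deriv}
\frac{d}{dt}W_2(\rho(t),\nu)^2=-2\int(T_t(x)-x)\cdot v(t,x)\,d\rho(t,x)\qquad\text{for a.e. }t\,.
\end{equation}

In both proofs below we fix $k\geq1$ and use
\[
h(s)=\min(s,k)-1\,,\qquad s\geq0\,.
\]
This function is bounded, Lipschitz and nondecreasing, and $h(1)=0$. On a first reading one may take $h(s)=s-1$, in which case the function $\tau$ below is the displacement $T-x$.

\subsection{The one-dimensional case}

\begin{proof}[Proof of Theorem \ref{thm:static} for $N=1$]
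Choose $x_0\in J$ with $T(x_0)=0$. Fix a Borel version of $T'\geq0$, extended by zero outside $J$. Let $S(a)$ be the smallest solution $x$ of $T(x)=a$. Then $S(T(x))=x$ outside the intervals on which $T$ is constant, and these carry no mass. Define two Lipschitz functions on $\RR$ by
\[
\tau(x)=-x_0+\int_{x_0}^xh\big(T'(s)\big)\,ds\,,\qquad
\xi(a)=-x_0+\int_0^ah\big(T'(S(b))\big)\,db\,.
\]
Since $T$ pushes $\rho$ forward to $\nu$, the diffusion terms agree:
\begin{equation}\label{eq:diff}
\int\xi'\,d\nu=\int\tau'\,d\rho\,.
\end{equation}

Let $y<x$ in $J$, and write $\Delta f=f(x)-f(y)$. The substitution $b=T(s)$ gives $\Delta(\xi\circ T)=\int_y^xh(T')\,T'\,ds$, while $\Delta\tau=\int_y^xh(T')\,ds$. For any $\lambda\geq0$ we have $(h(T')-h(\lambda))(T'-\lambda)\geq0$. Integrating over $(y,x)$, we obtain
\begin{equation}\label{eq:key}
\Delta(\xi\circ T)-\lambda\,\Delta\tau\geq h(\lambda)\,\big(\Delta T-\lambda(x-y)\big)\,.
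\end{equation}
We use the two values of $\lambda$ that make the right-hand side vanish.

With $\lambda=\Delta T/(x-y)$ we get
\[
\frac{\xi(T(x))-\xi(T(y))}{T(x)-T(y)}\geq\frac{\tau(x)-\tau(y)}{x-y}
\]
whenever $T(x)\neq T(y)$. This holds $\rho\otimes\rho$-a.e., because $\nu$ has no atoms. Integrating and using \eqref{eq:diff}, we find $\B_\rho[\tau]\geq\B_\nu[\xi]$.

With $\lambda=1$ we see that $\xi\circ T-\tau$ is nondecreasing on $J$. Like $T$, it vanishes at $x_0$. Hence $T\,(\xi\circ T)\geq T\,\tau$.

Now apply \eqref{eq:weak1} to $\rho$ and to $\nu$:
\[
\int\tau\,(v+x)\,d\rho=\B_\rho[\tau]\geq\B_\nu[\xi]=\int a\,\xi(a)\,d\nu(a)\geq\int T\,\tau\,d\rho\,.
\]
Thus $\int\tau\,v\,d\rho\geq\int\tau\,(T-x)\,d\rho$. The function $\tau(x)+x=\int_{x_0}^x\min(T',k)\,ds$ lies between $0$ and $T(x)$, and tends to $T(x)$ as $k\to\infty$. So $\tau\to T-x$ in $L^2(\rho)$, and \eqref{eq:static} follows.
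\end{proof}

\subsection{The two-dimensional radial case}

\begin{proof}[Proof of Theorem \ref{thm:static} for $N=2$]
Recall that $d\rho=2\pi r\rho\,dr$. The right-hand side of \eqref{eq:weak2} is integrable on $(0,\infty)$, so $r^2\rho$ is absolutely continuous and has limits at $0$ and $\infty$. These limits are zero, since $\int r^2\rho\,dr/r<\infty$. The same applies to $\nu$. As $\rho$ vanishes outside $J$, the function
\[
D(r)=r^2\rho(r)-T(r)^2\,\nu(T(r))
\]
tends to zero at both ends of $J$.

Differentiating $M_\nu(T)=M_\rho$ gives $T\nu(T)\,T'=r\rho$. With $z=T/r$, this has two consequences. First,
\[
D=T\nu(T)\,(rT'-T)=r^2\,T\nu(T)\,z'\,,
\]
so $D$ has the sign of $z'$. Second, \eqref{eq:weak2} for $\nu$ gives $\big(T^2\nu(T)\big)'=2r\rho\,(1-2\chi M_\rho-T^2)$. When we subtract this from \eqref{eq:weak2} for $\rho$, the attraction disappears:
\[
D'=-2r\rho\,\big(rv+r^2-T^2\big)\in L^1(J)\,.
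\]
Multiply by $h(z)$ and integrate by parts. There is no boundary term because $h$ is bounded, and $(h(z))'=z'\,\mathbf 1_{\{z<k\}}$ a.e. Therefore
\[
\int h(z)\,\big(rv+r^2-T^2\big)\,d\rho=-\pi\int_Jh(z)\,D'\,dr=\pi\int_{\{z<k\}}z'D\,dr\geq0\,.
\]
Set $\tau=r\,h(z)=\min(T,kr)-r$. Since $h(z)(T-r)\geq0$, we deduce
\[
\int\tau\,v\,d\rho\geq\int h(z)\,(T-r)(T+r)\,d\rho\geq\int\tau\,(T-r)\,d\rho\,.
\]
As $k\to\infty$ we have $\tau\to T-r$ in $L^2(\rho)$, and \eqref{eq:static} follows.
\end{proof}

\section{Exponential decay of the Wasserstein distance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F(t)=W_2(\rho(t),\nu)^2$. By \eqref{eq:deriv} and Theorem \ref{thm:static}, $F$ is locally absolutely continuous and $F'\leq-2F$ almost everywhere. Hence $e^{2t}F(t)$ is nonincreasing on $(0,\infty)$, and on $[0,\infty)$ by continuity. This gives the exponential bound, and it gives \eqref{eq:main} at every point of differentiability. If $\tilde\nu$ is any equilibrium, Theorem \ref{thm:static} with $\rho=\tilde\nu$ and $v=0$ shows that $W_2(\tilde\nu,\nu)=0$.
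\end{proof}

\begin{remark}[Role of the subcritical condition]
The assumption $\chi<1$ enters only through the existence of $\nu$. The comparison between $\rho$ and $\nu$ uses the sign of $\chi$ on the line, and does not involve $\chi$ at all in the plane. This is why the rate does not depend on $\chi$.
\end{remark}

\begin{remark}[Optimality of the constant]
The dilation $\ell^{-N}\nu(x/\ell)$ has velocity $(\ell^{-2}-1)\,x$, so it is a solution when $\dot\ell=1/\ell-\ell$. Along this solution $F=(\ell-1)^2\int|a|^2\,d\nu$, and thus $F'=-2(1+1/\ell)F$. Taking $\ell(0)$ large shows that the constant $2$ in \eqref{eq:main} cannot be increased, even for centered data.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AW} R. Askey and J. Wimp, Associated Laguerre and Hermite polynomials, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 96 (1984), 15--37.

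\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, The normal distribution is $\boxplus$-infinitely divisible, \emph{Adv. Math.} 226 (2011), 3677--3698.

\bibitem{BKLN} P. Biler, G. Karch, Ph. Lauren\c cot and T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, \emph{Math. Methods Appl. Sci.} 29 (2006), 1563--1583.

\bibitem{BCC} A. Blanchet, V. Calvez and J. A. Carrillo, Convergence of the mass-transport steepest descent scheme for the subcritical Patlak-Keller-Segel model, \emph{SIAM J. Numer. Anal.} 46 (2008), 691--721.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} 2006, No. 44.

\bibitem{BGG} F. Bolley, I. Gentil and A. Guillin, Convergence to equilibrium in Wasserstein distance for Fokker-Planck equations, \emph{J. Funct. Anal.} 263 (2012), 2430--2457.

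\bibitem{BC} F. Buseghin and C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system, arXiv:2606.20870.

\bibitem{CC} V. Calvez and J. A. Carrillo, Refined asymptotics for the subcritical Keller-Segel system and related functional inequalities, \emph{Proc. Amer. Math. Soc.} 140 (2012), 3515--3530; arXiv:1007.2837.

\bibitem{CCH} V. Calvez, J. A. Carrillo and F. Hoffmann, The geometry of diffusing and self-attracting particles in a one-dimensional fair-competition regime, arXiv:1612.08225.

\bibitem{CPS} V. Calvez, B. Perthame and M. Sharifi tabar, Modified Keller-Segel system and critical mass for the log interaction kernel, \emph{Contemp. Math.} 429 (2007), 45--62.

\bibitem{CD} J. F. Campos and J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller-Segel model in the plane, \emph{Comm. Partial Differential Equations} 39 (2014), 806--841.

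\bibitem{EM} G. Ega\~na Fern\'andez and S. Mischler, Uniqueness and long time asymptotic for the Keller-Segel equation: the parabolic-elliptic case, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1159--1194.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{Ke} S. Kerov, Interlacing measures, \emph{Amer. Math. Soc. Transl. Ser. 2} 181 (1998), 35--83.

\bibitem{KY} I. Kim and Y. Yao, The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} 44 (2012), 568--602.

\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

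\end{thebibliography}

\end{document}
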